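\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{lemma}[theorem]{\bf Lemma}
\newtheorem{proposition}[theorem]{\bf Proposition}
\theoremstyle{remark}
\newtheorem{remark}{\bf Remark}
\newtheorem{construction}{\bf Construction}
\newtheorem{assumption}{\bf Assumption}
\numberwithin{equation}{section}

\newcommand{\spn}[2]{\genfrac{\{}{\}}{0pt}{}{#1}{#2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\DeclareMathOperator{\cp}{cap}

\title{\bf\Large The exact Erd\H{o}s--Ko--Rado theorem and an Ahlswede--Khachatrian type theorem for $k$-partitions}
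\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-partition of an $n$-set is a partition into $k$ non-empty blocks, and a family of $k$-partitions is $t$-intersecting if every two of its members have at least $t$ common blocks. Erd\H{o}s and Sz\'ekely (2000) proved that for large $n$ one obtains a largest such family by fixing $t$ singletons. The known proofs need $n-t$ to be at least of order $(k-t)\log k$. We determine the exact range of this theorem for all $k\geq t+3$, with all extremal families. For $t=1$ the range is $2n\geq3k-1$. For $t\geq2$ it is given by one inequality between Stirling numbers, which holds whenever $n\geq k+(k-t)\ln(t+1)$. Below this range, we prove that the largest families are analogs of the Frankl families, provided that $2n\geq3k-t$ and $2^{n-k}\geq8n(n-k)$. For $t=1$ we find the maximum size for all $k\geq4$ and $n\geq k+2$.
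\end{abstract}

\section{Introduction}

We write $[n]=\{1,\ldots,n\}$ and $[i,j]=\{i,\ldots,j\}$, and $\overline{S}=[n]\setminus S$ for $S\subseteq[n]$. We abbreviate $S\cup\{i\}$ and $S\setminus\{i\}$ to $S+i$ and $S-i$. A family of sets is \emph{$t$-intersecting} if any two of its members, not necessarily distinct, have at least $t\geq1$ common elements. Two families are \emph{isomorphic}, written $\cong$, if a permutation of $[n]$ carries one to the other.

Erd\H{o}s, Ko and Rado \cite{EKR} proved that a $t$-intersecting family of $k$-subsets of $[n]$ has at most $\binom{n-t}{k-t}$ members when $n$ is large, and that $n\geq2k$ suffices for $t=1$. The exact range $n\geq(t+1)(k-t+1)$ was found by Frankl \cite{Frankl} for $t\geq15$ and by Wilson \cite{Wilson} for all $t$. The complete intersection theorem of Ahlswede and Khachatrian \cite{AK97} covers smaller $n$ as well: for some $r$, the $k$-sets with at least $t+r$ elements in $[t+2r]$ form a largest family. These are known as the Frankl families. Weighted versions were studied by Bey and Engel \cite{BE} and by Filmus \cite{Filmus}. An analog for large symmetric groups was recently obtained by Keller, Kupavskii, Lifshitz and Sheinfeld \cite{KKLS}.

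A partition is regarded as the set of its blocks, so a family of partitions is $t$-intersecting if any two members share at least $t$ blocks. Such families were studied by Ku and Renshaw \cite{KR} and by Blinovsky \cite{Blinovsky} when the number of blocks is unrestricted, and by Meagher and Moura \cite{MM} when all blocks have the same size. This paper concerns the set $\spn{[n]}{k}$ of \emph{$k$-partitions} of $[n]$, that is, partitions with exactly $k$ blocks. Its size is the Stirling number $\spn{n}{k}$. For a partition $P$, put $\sigma(P):=\{i:\{i\}\in P\}$.

\begin{construction}
For $0\leq r\leq\min\{k-t-1,(n-t)/2\}$, define
\[
\cK_r:=\{S\subseteq[n]:|S\cap[t+2r]|\geq t+r\},\qquad
\cA_r:=\left\{P\in\spn{[n]}{k}:\sigma(P)\in\cK_r\right\}.
\]
Both families are $t$-intersecting, and $|\cA_0|=\spn{n-t}{k-t}$. The index $r$ is always taken in this range.
\end{construction}

Erd\H{o}s and Sz\'ekely \cite{ES} proved that $\cA_0$ is a largest $t$-intersecting family in $\spn{[n]}{k}$ when $n$ is large in terms of $k$. Kupavskii \cite{Kupavskii} proved this for $n\geq\max\{48,2k\log_2n\}$, and Wen and Lv \cite{WL} for
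\[
n\geq t+1+(k-t+1)\log_2\big((t+1)(k-t+1)\big).
\]
In \cite{WL2} they obtained a further improvement from a theorem on weakly spread families. The spreadness assumed there implies $\spn{n-t}{k-t}\geq2ek\spn{n-t-1}{k-t-1}$, so $n-t$ must still be at least of order $(k-t)\log k$.

The case $k\leq t+1$ is trivial, and the case $k=t+2$ is settled by \cite[Proposition 2.4]{WL}. Our first result gives the exact range in all other cases.

\begin{theorem}\label{thm1}
Let $n>k\geq t+3$. The bound $|\cF|\leq\spn{n-t}{k-t}$ holds for every $t$-intersecting family $\cF\subseteq\spn{[n]}{k}$ if and only if either $t=1$ and $2n\geq3k-1$, or $t\geq2$ and
\begin{equation}\label{eqmain}
(k-t)\spn{n-t-1}{k-t}\geq(t+1)(k-t-1)\spn{n-t-2}{k-t-1}.
\end{equation}
In this range, $\cF$ attains the bound if and only if $\cF\cong\cA_0$, or $t\geq2$, equality holds in \eqref{eqmain} and $\cF\cong\cA_1$.
\end{theorem}

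Inequality \eqref{eqmain} says that $|\cA_0|\geq|\cA_1|$, and it was used as a necessary condition in \cite[Remark 1]{WL}. By Lemma \ref{lemLambda}, the range in Theorem \ref{thm1} has the form $n\geq n_0(k,t)$, where $n_0(k,1)=\lceil(3k-1)/2\rceil$ and
\[
t+1+(k-t-1)\ln(t+1)\leq n_0(k,t)\leq k+\lceil(k-t)\ln(t+1)\rceil\qquad(t\geq2).
\]
In particular, the threshold is linear in $k$ for fixed $t$. Our second result describes the largest families below it.

\begin{theorem}\label{thm2}
Let $k\geq t+3$, $2n\geq3k-t$ and $2^{n-k}\geq8n(n-k)$. If $\cF\subseteq\spn{[n]}{k}$ is $t$-intersecting, then
\[
|\cF|\leq\max_r|\cA_r|,
\]
with equality only if $\cF\cong\cA_r$ for some $r$.
\end{theorem}

The last hypothesis excludes only $(1+o(1))\log_2n$ values of $k$. When $2n<3k-t$, a partition with $k-1$ singletons shares $t$ blocks with every $k$-partition, and new extremal families appear. For $t=1$ we determine the maximum in this range too.

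\begin{theorem}\label{thm3}
Let $k\geq4$ and $n\geq k+2$, and let $w_u$ be the number of $P\in\spn{[n]}{k}$ with $\sigma(P)=[n-u]$. The maximum size of a $1$-intersecting family in $\spn{[n]}{k}$ is
\[
\spn{n-1}{k-1}+\sum_{1\leq u<n/2}\binom{n-1}{u-1}\max\{0,\,w_u-w_{n-u}\}.
\]
\end{theorem}

The main step is a reduction to families in which any two members share $t$ \emph{singletons}. For unrestricted partitions this is done by the splitting operation of Ku and Renshaw \cite{KR}, but that operation changes the number of blocks. Instead, we keep only the number of members with each set of singletons, apply the shifting of \cite{EKR} to these numbers, and round them at random. The resulting weighted problem for sets is solved by adapting the generating set and pushing--pulling methods of Ahlswede and Khachatrian \cite{AK97,AK99}; see also \cite{BE,Filmus}.

The paper is arranged as follows. Section \ref{sec2} contains the reduction. In Section \ref{sec3} we solve the weighted problem and deduce Theorems \ref{thm1}--\ref{thm3}. The numerical inequalities used along the way are proved in Section \ref{sec4}.

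\section{Reduction to singletons}\label{sec2}

Throughout the paper, put
\[
m:=k-t\geq3,\qquad d:=n-k\geq1,\qquad N:=n-t=m+d.
\]
For $1\leq y\leq e$, let $T_e(y)$ be the number of partitions of an $(e+y)$-set into $y$ blocks of size at least two. Put $T_e(y)=0$ for all other integers $e,y$. For $e\geq1$ we have $T_e(1)=1$, $T_e(2)=2^{e+1}-e-3$, and the standard recurrence
\begin{equation}\label{eqrec}
T_{e+1}(y)=yT_e(y)+(e+y)T_e(y-1).
\end{equation}
For $S\subseteq[n]$, put $b(S):=k-|S|$. The number of $P\in\spn{[n]}{k}$ with $\sigma(P)=S$ is $w(S):=T_d(b(S))$. We call this the \emph{weight} of $S$, and extend it additively to families. Let $W$ be the maximum weight of a $t$-intersecting family of subsets of $[n]$, and call the families attaining it \emph{optimal}. Clearly $\spn{[n]}{k}$ contains a $t$-intersecting family of size $W$. In this section we show that it contains no larger one, under the following assumption.

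\begin{assumption}\label{ass}
We have $d\geq2$, and at least one of the following holds: $t=1$; inequality \eqref{eqmain}; $2^d\geq8nd$.
\end{assumption}

\begin{lemma}\label{lemfibre}
Let $\cF\subseteq\spn{[n]}{k}$ be $t$-intersecting. Put $a(S)=|\{P\in\cF:\sigma(P)=S\}|$ and $\cH=\{S:a(S)>0\}$. Let $S,S'\in\cH$, $b=b(S)$, $b'=b(S')$ and $1\leq h\leq t-|S\cap S'|$. The following hold.
\begin{itemize}
\item[\rm(i)] $h<b$ and $h\leq|\overline{S\cup S'}|$.
\item[\rm(ii)] If $S\neq S'$, then $a(S)\leq\binom{\beta}{h}T_{d-h}(b-h)$, where $\beta=\min\{b'-1,\lfloor(d+b)/2\rfloor\}$.
\item[\rm(iii)] If $\cH=\{S\}$, then $|\cF|<W$.
\end{itemize}
\end{lemma}

\begin{proof}
Fix $Q\in\cF$ with $\sigma(Q)=S'$. Every $P\in\cF$ with $\sigma(P)=S$ shares at least $h$ non-singleton blocks with $Q$, and these lie in $\overline{S\cup S'}$. Every $k$-partition satisfies $\sum_B(|B|-1)=d$. So $h\geq b$ would force $P=Q$, and then $h\leq t-|S|=b-m$, a contradiction. This proves (i).

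Let $B_1,\ldots,B_s$ be the non-singleton blocks of $Q$ disjoint from $S$. Put $x_i=|B_i|-1$ and $y=b-h$. Then $2s\leq|\overline S|=d+b$, and
\begin{equation}\label{equnion}
a(S)\leq\sum_{J\subseteq[s],\,|J|=h}T_{d-\sum_{i\in J}x_i}(y).
\end{equation}
Each term is at most $T_{d-h}(y)$. If $S\nsubseteq S'$, then $s\leq b'-1$ and (ii) follows.

Suppose $S\subseteq S'$. Then $s=b'\leq b$, $\beta=b'-1$ and $y\geq m$. Since $T_{e+1}(y)\geq2T_e(y)$, the piecewise linear extension of $e\mapsto T_e(y)$ is convex. So on the simplex $x_i\geq1$, $\sum x_i=d$, the right side of \eqref{equnion} is largest at a vertex. Hence
\[
a(S)\leq\binom{b'-1}{h}T_{d-h}(y)+\binom{b'-1}{h-1}T_{b'-h}(y).
\]
If $S\neq S'$, then $b'-h<y$ and the last term vanishes. This proves (ii).

For (iii), take $h=t-|S|$, so that $y=m$ and $d-h\geq m$. The last display gives $|\cF|\leq m^hT_{d-h}(m)+2m^{h-1}T_m(m)$. By \eqref{eqrec},
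\[
(d-h+m)T_{d-h}(m-1)\geq4mT_{m-1}(m-1)>2T_m(m).
\]
Therefore $|\cF|<m^{h-1}T_{d-h+1}(m)\leq T_d(m)=w([t])\leq W$.
\end{proof}

Let $\varphi$ be a non-negative function on $2^{[n]}$ and let $i<j$. The \emph{$(i,j)$-shift} rearranges the two values on each pair $\{X+i,X+j\}$ with $i,j\notin X$, so that $X+i$ receives the larger one. After finitely many shifts the function is \emph{shifted}, meaning that no shift changes it. For indicator functions this is the usual shifting of families, which preserves up-sets and $t$-intersecting families. The support of a shifted function is a shifted family.

\begin{lemma}\label{lemshift}
Let $\varphi^*$ arise from $\varphi$ by a sequence of shifts. For any $S\neq S'$ there are $S_0\neq S_0'$ with $|S_0|=|S|$, $|S_0'|=|S'|$, $|S_0\cap S_0'|\leq|S\cap S'|$, $\varphi(S_0)\geq\varphi^*(S)$ and $\varphi(S_0')\geq\varphi^*(S')$.
\end{lemma}

\begin{proof}
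It suffices to treat one $(i,j)$-shift. Let $\tau$ be the transposition of $i$ and $j$. For every $S$, at least one $S_0\in\{S,\tau S\}$ satisfies $\varphi(S_0)\geq\varphi^*(S)$, and both do unless $S\cap\{i,j\}=\{i\}$. If $S$ and $S'$ both meet $\{i,j\}$ in $\{i\}$, any such choices work. Otherwise one of $(S,S')$ and $(\tau S,\tau S')$ works.
\end{proof}

In particular, shifting the function $a$ preserves properties (i) and (ii) of Lemma \ref{lemfibre}.

Call a family $\cH$ of sets of positive weight \emph{admissible} if it has property (i) for all $S,S'\in\cH$ and $1\leq h\leq t-|S\cap S'|$. The \emph{defect} of $S$ in $\cH$ is
\[
h(S):=\max\Big\{0,\ \max_{S'\in\cH}\big(t-|S\cap S'|\big)\Big\},
\]
and we put $y(S):=b(S)-h(S)\geq1$. For $0\leq h\leq d-1$ and $1\leq y\leq d-h$, define
\begin{equation}\label{eqalpha}
\alpha_h(y):=\begin{cases}T_d(2)-h,&\text{if }y=2,\\ y^hT_{d-h}(y),&\text{if }y\neq2,\end{cases}
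\end{equation}
and put $\alpha_h(y)=0$ for all other $y$. Note that $\alpha_0=T_d$. The \emph{capacity} of $\cH$ is
\[
\cp(\cH):=\sum_{S\in\cH}\alpha_{h(S)}(y(S)).
\]
By Lemma \ref{lemalpha} we have $\alpha_h(y)\leq\alpha_{h-1}(y+1)$, so lowering the defect of a set does not decrease its contribution.

We call a family $\cG\subseteq2^{[n]}$ \emph{exceptional} if it has a member of size $k-1$ that contains no member of size $k-2$.

\begin{lemma}\label{lemcap}
Let $d\geq2$ and let $\cH$ be admissible. Then $\cp(\cH)\leq W$.

Suppose further that $\cH$ is shifted and not $t$-intersecting, that $y(S)\neq2$ whenever $h(S)\geq1$, and that $\cp(\cH)=W$. Then some optimal family is exceptional.
\end{lemma}

\begin{proof}
Shift the function equal to $d-h(S)$ on $\cH$ and to $0$ elsewhere, obtaining a shifted function $\varphi^*$. By Lemma \ref{lemshift}, its support is admissible, and the defect of $S$ there is at most $d-\varphi^*(S)$. So the capacity does not decrease, and we may assume that $\cH$ is shifted. Put
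\[
I_h=[n-h+1,n],\qquad X(S)=S\cup I_{h(S)},\qquad\cG=\{X(S):S\in\cH\}.
\]

\noindent{\bf Claim 1.} $\cG$ is $t$-intersecting.

Let $S,S'\in\cH$ with $h=h(S)\leq h(S')$. It suffices to show $|(S\cap S')\setminus I_h|\geq t-h$. As long as possible, replace in $S'$ an element of $S\cap S'\cap I_h$ by an element of $\overline{S\cup S'}\setminus I_h$. This keeps $S'$ in $\cH$ and does not change $(S\cap S')\setminus I_h$. At the end put $j=|S\cap S'\cap I_h|$. If $j=0$, we are done by the definition of $h$. Otherwise $\overline{S\cup S'}\subseteq I_h$, and admissibility gives $t-|S\cap S'|\leq h-j$, as required.

\smallskip
\noindent{\bf Claim 2.} Every member of $\cH$ contained in $X(S)$ has defect at least $h(S)$.

Let $h=h(S)\geq1$ and choose $S'\in\cH$ with $|S\cap S'|=t-h$. Put $J=(S'\setminus S)\cap I_h$. The set $\overline{S\cup S'}$ has at least $h$ elements, of which at most $h-|J|$ lie in $I_h$. Replace $J$ in $S'$ by $|J|$ of the others. We obtain $S''\in\cH$ with $|X(S)\cap S''|=t-h$, and the claim follows.

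\smallskip
By Claim 2, all sets $S$ with a given image $X\in\cG$ have the same defect $h$. Each has the form $X\setminus J$ with $J\subseteq I_h$, and then $y(S)=b(X)-(h-|J|)$. By Lemma \ref{lemalpha},
\begin{equation}\label{eqimage}
\sum_{S:\,X(S)=X}\alpha_h(y(S))\leq\sum_{i=0}^h\binom hi\alpha_h(b(X)-i)\leq w(X).
\end{equation}
Hence $\cp(\cH)\leq w(\cG)\leq W$.

Under the further hypotheses, $\cG$ is optimal and equality holds in \eqref{eqimage} for every $X$. Let $X$ be the image of a set of defect $h\geq1$, so that $1\leq b(X)\leq d$. If $b(X)\geq3$, the last inequality in \eqref{eqimage} is strict by Lemma \ref{lemalpha}. If $b(X)=2$, the left side is at most $h<T_d(2)$. Thus $|X|=k-1$. It follows that every member of $\cG$ of size $k-2$ belongs to $\cH$ and has defect $0$. By Claim 2 it is not contained in $X$, so $\cG$ is exceptional.
\end{proof}

The number $a(S)$ may exceed the contribution of $S$ to the capacity. We deal with this by passing to a random subfamily.

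\begin{proposition}\label{propred}
Under Assumption \ref{ass}, every $t$-intersecting family $\cF\subseteq\spn{[n]}{k}$ satisfies $|\cF|\leq W$. If equality holds and no optimal family is exceptional, then $\{\sigma(P):P\in\cF\}$ is $t$-intersecting.
\end{proposition}

\begin{proof}
Let $a$ and $\cH$ be as in Lemma \ref{lemfibre}. We may assume that $\cH$ is not $t$-intersecting, and by part (iii) of that lemma, that $|\cH|\geq2$. Then there are distinct $S,S'\in\cH$ with $|S\cap S'|<t$ and $b=b(S)\geq b(S')$. For this $S$,
\begin{equation}\label{eqnotfull}
0<a(S)\leq(b-1)T_{d-1}(b-1)<w(S).
\end{equation}
Now shift $a$ until it is shifted, keeping the names $a$ and $\cH$. We still have $\sum_Sa(S)=|\cF|$, $a\leq w$, properties (i) and (ii) of Lemma \ref{lemfibre}, and \eqref{eqnotfull} for some $S$.

Let $S\in\cH$ have defect $h\geq1$, and write $b=b(S)$ and $y=y(S)$. A \emph{partner} of $S$ is a set $S'\in\cH\setminus\{S\}$ with $|S\cap S'|=t-h$. Partners exist, and they have defect at least $h$. Let $b'$ be the minimum of $b(S')$ over all partners, so that $h<b'\leq\min\{d,m+h\}$. Put $\beta(S)=\min\{b'-1,\lfloor(d+b)/2\rfloor\}$. Then
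\begin{equation}\label{eqa}
a(S)\leq\binom{\beta(S)}{h}T_{d-h}(y).
\end{equation}
Call $S$ \emph{light}, \emph{balanced} or \emph{heavy} according as $b'<b$, $b'=b$ or $b'>b$. A light set has $y\geq2$. A heavy set has
\[
y\leq m-1,\qquad g:=d-h-y\geq1,\qquad h+y\leq\beta(S)\leq h+\min\{m-1,\,y+\lfloor g/2\rfloor\}.
\]
For a heavy set put $\kappa=T_{d-h+1}(y+1)/T_{d-h}(y)$.

All defects are at most $H:=\min\{t,d-1\}$. Take $1=q_1>\cdots>q_{H+1}>0$ from Lemma \ref{lemq}, and put $\delta_h=q_h-q_{h+1}$ and $\chi=t+\frac{d+1}{m-1}$. Choose $\xi\in[0,1]$ uniformly at random. Depending on $\xi$, we \emph{promote} some members of $\cH$ and delete others.

\smallskip
\noindent{\bf Case 1.} $\xi\in(q_2,1]$.

For a heavy set $S$ of defect $1$, put $x(S)=(\beta(S)-y)/(\kappa-y)$. By Lemma \ref{lemq} (ii), $x(S)\leq\delta_1$. Promote $S$ if $\xi>1-x(S)$, and delete all partners of promoted sets. These partners are light or have defect at least $2$.

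\smallskip
\noindent{\bf Case 2.} $\xi\in(q_{h+1},q_h]$, where $2\leq h\leq H$.

Let $\cB$ be the family of balanced sets with defect $h$ and $y=1$. Its members have size $t'+m-1$, where $t'=t-h$. Consider the subfamilies
\[
\{S\in\cB:i\notin S\}\quad(1\leq i\leq t'),\qquad\{S\in\cB:[t']+i\subseteq S\}\quad(t'<i\leq n).
\]
None of them contains a set together with one of its partners. This is clear for the second kind. For the first kind, if $i\notin S\cup S'$ and $|S\cap S'|=t'\geq i$, then some $j\in S\cap S'$ exceeds $i$. So $S'-j+i\in\cH$ meets $S$ in $t'-1$ elements, which is impossible.

Give mass $1$ to each subfamily of the first kind and mass $1/(m-1)$ to each of the second kind. The total mass is $t-h+\frac{N+h}{m-1}\leq\chi$, since $h\geq2$ and $m\geq3$. Select one subfamily with probability proportional to its mass. Then every member of $\cB$ is selected with probability at least $1/\chi$.

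Promote the selected sets and all heavy sets of defect $h$. Delete the other members of $\cB$, all light sets of defect $h$, and all sets of defect greater than $h$. Every partner of a promoted set is then deleted.

\smallskip
\noindent{\bf Case 3.} $\xi\leq q_{H+1}$. Nothing is promoted or deleted.

\smallskip
Let $\cH'$ be the family of sets that are not deleted. It is admissible and contains all promoted sets. A promoted set of defect $h$ has size $t-h+m-y>t-h$ and has lost all its partners, so its defect in $\cH'$ is at most $h-1$. Let $E(S)$ be the expected contribution of $S$ to $\cp(\cH')$. We claim that
\begin{equation}\label{eqE}
a(S)\leq E(S)\qquad\text{for all }S\in\cH.
\end{equation}
We use $\alpha_h(y)\geq y^hT_{d-h}(y)$ from Lemma \ref{lemalpha}. Sets of defect $0$ are never deleted, so \eqref{eqE} holds for them.

Let $S$ have defect $1$. If $S$ is heavy, it is never deleted, and
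\[
E(S)\geq\big((1-x(S))y+x(S)\kappa\big)T_{d-1}(y)=\beta(S)T_{d-1}(y)\geq a(S).
\]
If $S$ is not heavy and is never deleted, then $E(S)\geq yT_{d-1}(y)\geq a(S)$. Otherwise $S$ is deleted with probability $x(S_1)$, for some heavy partner $S_1$ of defect $1$. Put $y_1=y(S_1)$. We have $\beta(S_1)\leq y$, and the denominator of $x(S_1)$ is at least $d\geq y$ by \eqref{eqrec}. So $x(S_1)\leq(y-y_1)/y$. Since $\beta(S)\leq y_1$, we get $E(S)\geq y_1T_{d-1}(y)\geq a(S)$.

Let $S$ have defect $h\geq2$. It is not deleted when $\xi\leq q_{h+1}$. If it is heavy, then by Lemma \ref{lemq} (ii) and \eqref{eqa},
\[
E(S)\geq\big(\delta_h(y+1)^{h-1}\kappa+q_{h+1}y^h\big)T_{d-h}(y)\geq a(S).
\]
If it is balanced with $y=1$, then $a(S)\leq1$. Since $\alpha_{h-1}(2)\geq2^{d+1}-2d-1$, Lemma \ref{lemq} (iii) gives $E(S)\geq q_{h+1}+\delta_h\alpha_{h-1}(2)/\chi\geq1$. In the remaining cases $y\geq2$, so $h\leq d-2$. By Lemma \ref{lemq} (i),
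\begin{align*}
\binom{y+h-1}{h}&=y^h\prod_{i=1}^h\frac{y+i-1}{iy}\leq\frac{h+1}{2^h}\,y^h\leq q_hy^h,\\
\binom{y+h-2}{h}&\leq\frac yh\binom{y+h-2}{h-1}\leq2^{1-h}y^h\leq q_{h+1}y^h.
\end{align*}
Here a balanced set survives with probability $q_h$, and a light set with probability $q_{h+1}$. So \eqref{eqa} completes the proof of \eqref{eqE}.

By \eqref{eqE} and Lemma \ref{lemcap}, $|\cF|\leq\mathbb E\cp(\cH')\leq W$. Suppose that equality holds. Case 3 has positive probability, so $\cp(\cH)=W$. No set of positive defect has $y=2$, since $\alpha_h(2)>2^hT_{d-h}(2)$ would make \eqref{eqE} strict. Also $w(\cH)>|\cF|=W$ by \eqref{eqnotfull}, so $\cH$ is not $t$-intersecting. By Lemma \ref{lemcap}, some optimal family is exceptional.
\end{proof}

\section{Weighted $t$-intersecting families}\label{sec3}

In this section we determine the optimal families when $2n\geq3k-t$, which is the same as $m\leq2d$. We then prove the main theorems. For integers $j$ and $c\geq0$, put
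\begin{equation}\label{eqZ}
Z(j,c):=\sum_{i=0}^c\binom ciT_d(j+i-d).
\end{equation}
If $A\subseteq[L]$ misses $j$ elements of $[L]$, then $Z(j,n-L)$ is the total weight of the sets $S$ with $S\cap[L]=A$. We have $Z(j,c+1)=Z(j,c)+Z(j+1,c)$, and $Z(j,c)>0$ exactly when $d+1-c\leq j\leq2d$. Define
\[
p(j,c):=\frac{Z(j,c)}{Z(j,c+1)}\quad(d-c\leq j\leq2d),\qquad\pi_r:=p(r,N-2r).
\]
For $r\geq1$, comparing traces on $[t+2r]$ gives
\[
|\cA_r|-|\cA_{r-1}|=\binom{t+2r-2}{r}Z(r,N-2r)-\binom{t+2r-2}{r-1}Z(r+1,N-2r).
\]
Consequently
\begin{equation}\label{eqsign}
|\cA_r|-|\cA_{r-1}|\ \text{ has the same sign as }\ \pi_r-\frac{r}{t+2r-1}.
\end{equation}
For a family $\cG$, let $\cG^+$ consist of its members of positive weight.

\begin{proposition}\label{propAK}
If $m\leq2d$ and $\cG$ is optimal, then $\cG^+\cong\cK_r^+$ for some $r$.
\end{proposition}

\begin{proof}
Note that $d\geq2$. We may assume $\cG=\cG^+$. In Steps 1 and 2 we also assume that $\cG$ is shifted. An \emph{extension} is a shifted $t$-intersecting up-set $\cU$ with $\cU^+=\cG$. By optimality, the up-set generated by $\cG$ is an extension. Let $L$ be the least integer such that, for some extension, membership of $S$ depends only on $S\cap[L]$. We regard such an extension $\cU$ as a family on $[L]$, in which a set missing $j$ elements has weight $z_j:=Z(j,n-L)$. Shiftedness gives the following fact.
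\begin{itemize}
\item[$(*)$] If $A,A'\in\cU$, $|A\cap A'|=t$ and $i\notin A\cup A'$, then $A\cap A'\subseteq[i-1]$.
\end{itemize}

\noindent{\bf Step 1.} We have $L=t+2r$, where either $r=0$, or $t\geq2$ and $\pi_r\geq r/(t+2r-1)$.

Let $\cB_j$ consist of those $A\in\cU$ with $|A|=L-j$, $L\in A$ and $A-L\notin\cU$. Put $j'=L-t-j$. Suppose $A\in\cB_j$, $A'\in\cU$ and $|(A-L)\cap A'|<t$. Then $L\in A'$, $A'-L\notin\cU$, and $A\cup A'=[L]$ by $(*)$. In particular $A'\in\cB_{j'}$.

So for $j\neq j'$, the family stays $t$-intersecting if we delete $\cB_{j'}$ and add $A-L$ for all $A\in\cB_j$. By optimality,
\[
|\cB_j|z_{j+1}\leq|\cB_{j'}|z_{j'}\qquad\text{and}\qquad|\cB_{j'}|z_{j'+1}\leq|\cB_j|z_j.
\]
If $z_jz_{j'}>0$, then Lemma \ref{lemZ} (ii) forces $\cB_j=\cB_{j'}=\emptyset$. Hence one of $\cB_j$ and $\cB_{j'}$ has weight zero whenever $j\neq j'$.

Suppose that there is no class $\cB_j$ of positive weight with $j=j'$. Perform the exchange above for every pair $j\neq j'$, always deleting a class of weight zero, and delete the class with $j=j'$ if it exists. The result is $t$-intersecting, does not depend on the element $L$, and has lost no set of positive weight. Taking its up-set and shifting within $[L-1]$ gives an extension, contrary to the choice of $L$.

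Thus $L=t+2r$, $\cB_r\neq\emptyset$ and $z_r>0$; the last condition gives $r\leq m-1$. Let $r\geq1$. Some $i\in[L-1]$ is missed by at least $r|\cB_r|/(L-1)$ members of $\cB_r$. Add $A-L$ for these members $A$, and delete the other members of $\cB_r$. The family stays $t$-intersecting, so $\frac{r}{L-1}(z_r+z_{r+1})\leq z_r$. This says $\pi_r\geq r/(t+2r-1)$. As $\pi_r<1/2$ by Lemma \ref{lemZ} (ii), we get $t\geq2$.

\smallskip
\noindent{\bf Step 2.} We have $\cG=\cK_r^+$.

This is clear for $r=0$, so let $r\geq1$. Among the extensions on $[L]$, choose $\cU$ invariant under all permutations of $[\ell]$, with $\ell\leq L$ as large as possible. If $\ell=L$, then all members of $\cU$ have at least $t+r$ elements, and we are done by optimality. Suppose $\ell<L$ and put $Y=[\ell+2,L]$. Define
\begin{align*}
\cE_i&=\{A\subseteq[\ell+1]:|[\ell+1]\setminus A|\leq i\}&&(0\leq i\leq\ell+1),\\
\cE_{i+1/2}&=\{A\subseteq[\ell+1]:|[\ell]\setminus A|\leq i\}&&(0\leq i\leq\ell-1).
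\end{align*}
For $B\subseteq Y$, the section $\{A\subseteq[\ell+1]:A\cup B\in\cU\}$ is a shifted up-set invariant under permutations of $[\ell]$. So it is empty or equals one of these families, say $\cE_{\iota(B)}$. The $t$-intersecting property says that
\begin{equation}\label{eqsections}
|B\cap B'|+\max\{0,\ \ell+1-\lceil\iota(B)+\iota(B')\rceil\}\geq t
\end{equation}
for any two non-empty sections.

Let $\cT_i=\{B:\iota(B)=i+\frac12\}$, and put $\omega(B)=z_{i+1+|Y\setminus B|}$ for $B\in\cT_i$. \emph{Raising} $\iota(B)$ to $i+1$ gains weight $\binom{\ell}{i+1}\omega(B)$, and \emph{lowering} it to $i$ loses weight $\binom\ell i\omega(B)$. Such changes can violate \eqref{eqsections} only for $B\in\cT_i$ and $B'\in\cT_{i'}$, neither of them lowered, with $\ell-i-i'\geq1$ and $|B\cap B'|+\ell-i-i'=t$. In that case two members of $\cU$ in these sections meet in exactly $t$ elements and both miss $\ell+1$. By $(*)$,
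\[
B\cap B'=\emptyset\qquad\text{and}\qquad i+i'=\ell-t.
\]
We show that $\omega(\cT_i)=0$ for every $i$.

Let $i'=\ell-t-i\neq i$. If $i'<0$, we may raise all of $\cT_i$, so $\omega(\cT_i)=0$. Otherwise we may raise $\cT_i$ and lower $\cT_{i'}$, so $\binom{\ell}{i+1}\omega(\cT_i)\leq\binom{\ell}{i'}\omega(\cT_{i'})$. The same holds with $i$ and $i'$ exchanged. Since $t\geq2$,
\[
\frac{\binom{\ell}{i+1}\binom{\ell}{i'+1}}{\binom\ell i\binom{\ell}{i'}}=\frac{(t+i')(t+i)}{(i+1)(i'+1)}>1,
\]
and hence $\omega(\cT_i)=\omega(\cT_{i'})=0$.

It remains to treat $\cT_s$ when $\ell=t+2s$, where $0\leq s\leq r-1$. We may raise any intersecting subfamily $\cI\subseteq\cT_s$ and lower the rest. Optimality therefore gives
\begin{equation}\label{eqI}
\omega(\cI)\leq\frac{s+1}{t+2s+1}\,\omega(\cT_s).
\end{equation}
Let $\cV=\{B:\iota(B)\geq s+\frac12\}$, a shifted up-set on $Y$. Write $B^c=Y\setminus B$ and put $\cT'=\{B\in\cV:B^c\in\cV\}$. By \eqref{eqsections}, $\cT'\subseteq\cT_s$. Every member of $\cT_s\setminus\cT'$ meets every member of $\cV$.

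If $s=r-1$, then $Y=\{L\}$. Here $\cT'=\emptyset$, as otherwise $\cU$ would not depend on $L$. Taking $\cI=\cT_s$ in \eqref{eqI} gives $\omega(\cT_s)=0$.

Let $s<r-1$, so that $|Y|=2(r-s)-1\geq3$. Start with $\cI=\cT_s\setminus\cT'$. We split $\cT'$ into quadruples and pairs by considering each $B\in\cT'$ with $L\notin B$.
\begin{itemize}
\item If $B+L\in\cT'$, then the four sets $B$, $B+L$, $B^c-L$ and $B^c$ lie in $\cT'$. Add the two that contain $L$ to $\cI$. Their weights are $z_j$ and $z_{j'}$ with $j+j'=2r$, and the other two have weights $z_{j+1}$ and $z_{j'+1}$. By Lemma \ref{lemZ} (iii), we have taken at least a fraction $\pi_r$ of the weight of the quadruple.
\item If $B+L\notin\cT'$, then $B^c-L\notin\cV$. As $\cV$ is a shifted up-set, it contains no proper subset of $B^c$. So $B$ meets every member of $\cV$ except $B^c$. Add the heavier of $B$ and $B^c$ to $\cI$. This takes at least a fraction $1/2>\pi_r$ of the weight of the pair.
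\end{itemize}
Every member of $\cI$ contains $L$ or meets all members of $\cI$, so $\cI$ is intersecting. Moreover $\omega(\cI)\geq\pi_r\omega(\cT_s)$, and $\pi_r\geq\frac{r}{t+2r-1}>\frac{s+1}{t+2s+1}$. So \eqref{eqI} gives $\omega(\cT_s)=0$.

Now lower every member of every $\cT_i$, which loses no weight. The result consists of the sets all of whose images under permutations of $[\ell+1]$ lie in $\cU$. It is again a shifted up-set, and hence an extension. This contradicts the choice of $\ell$.

\smallskip
\noindent{\bf Step 3.} We remove the assumption that $\cG$ is shifted.

It suffices to show that if the $(i,j)$-shift of $\cG$ is a copy of $\cK_r^+$, where $r=0$ or $t\geq2$, then so is $\cG$. Let $C$ be the set playing the role of $[t+2r]$ in this copy. If $|C\cap\{i,j\}|\neq1$, then $\cG$ equals its shift. Otherwise name the two elements so that $i\in C$ and $j\notin C$. The two families can differ only on pairs $\{X+i,X+j\}$ with
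\[
i,j\notin X,\qquad|X\cap C|=t+r-1,\qquad m-r-d\leq|X\setminus C|\leq m-r-1,
\]
and $\cG$ contains exactly one set of each such pair. Join $X$ and $X'$ if $|X\cap X'|=t-1$. Then $\cG$ makes the same choice at adjacent vertices, so it is enough to show that this graph is connected.

The graph is the direct product of two disjointness graphs, with a loop at the empty set when it occurs. The first is on the $r$-subsets of $C-i$. The second is on the subsets of an $(N-2r-1)$-set with sizes from $x_0=\max\{0,m-r-d\}$ to $m-r-1$. Recall that the disjointness graph on the $x$-subsets of a set with more than $2x$ elements is connected and non-bipartite. So the first graph has these properties, and so has the second if $x_0=0$. If $x_0>0$, then
\[
2x_0<x_0+m-r-1\leq N-2r-1,
\]
because $d\geq2$ and $m\leq2d$. Thus every vertex of the second graph has a neighbor of size $x_0$, and this graph is again connected and non-bipartite. Hence the product is connected.
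\end{proof}

\noindent{\bf Proof of Theorems \ref{thm1} and \ref{thm2}.}
For $j\geq0$, the number $Z(j,c)$ counts the partitions of a $(j+c)$-set into $j+c-d$ blocks in which $j$ given elements are not singletons. Hence
\[
\pi_1=\frac{(m-1)\spn{N-2}{m-1}}{m\spn{N-1}{m}},
\]
and \eqref{eqmain} says that $\pi_1\leq1/(t+1)$.

We first prove the necessity in Theorem \ref{thm1}. If \eqref{eqmain} fails, then $|\cA_1|>|\cA_0|$ by \eqref{eqsign}. Suppose $m>2d$, and take a partition with $k-1$ singletons whose remaining block contains $1$. It shares at least $n-(d+1)-2d\geq t$ singletons with every $k$-partition, so it can be added to $\cA_0$.

Next, \eqref{eqmain} implies $m\leq2d$ when $t\geq2$. Indeed, $\pi_1$ is the probability that $2$ is a singleton in a random $m$-partition of $[N]$ in which $1$ is not a singleton. Such a partition has at least $N-2d$ singletons. If $N\geq3d+1$, then $\pi_1\geq\frac{N-2d}{N-1}>\frac13$.

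Thus, in the range of either theorem, we have $m\leq2d$ and Assumption \ref{ass} holds. By Propositions \ref{propred} and \ref{propAK},
\[
|\cF|\leq W=\max_r|\cA_r|.
\]
Suppose that the maximum is attained at some $r\geq1$. By Lemma \ref{lemZ} and \eqref{eqsign},
\[
\frac12>\pi_1\geq\pi_r\geq\frac{r}{t+2r-1}\geq\frac1{t+1}.
\]
In the range of Theorem \ref{thm1}, this forces $t\geq2$, $r=1$ and equality in \eqref{eqmain}; conversely, such equality gives $|\cA_1|=|\cA_0|$. In the range of Theorem \ref{thm2}, it forces $r\neq m-1$. Indeed, for $r=m-1$ we have $Z(r,N-2r)=1$ and $Z(r+1,N-2r)\geq T_d(2)>t$.

In both cases every maximizing index satisfies $r\leq m-2$. Then every $(k-1)$-set in $\cK_r$ contains a $(k-2)$-set in $\cK_r$, and both have positive weight. By Proposition \ref{propAK}, no optimal family is exceptional. If $|\cF|=W$, then Proposition \ref{propred} shows that $\cG=\{\sigma(P):P\in\cF\}$ is $t$-intersecting. So $\cG$ is optimal and $\cF$ contains every $P$ with $\sigma(P)\in\cG$. By Proposition \ref{propAK}, $\cF\cong\cA_r$ for a maximizing $r$.\hfill$\square$

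\medskip
\noindent{\bf Proof of Theorem \ref{thm3}.}
By Proposition \ref{propred}, the maximum is $W$. Note that $w_u=Z(u,0)$. Let $\cG$ be an intersecting family with $f_u$ members of size $n-u$. For $1\leq u<n/2$ we have $f_u+f_{n-u}\leq\binom nu$, and $f_{n-u}\leq\binom{n-1}{u-1}$ by the Erd\H{o}s--Ko--Rado theorem. Hence
\[
f_uw_u+f_{n-u}w_{n-u}\leq\binom{n-1}{u}w_u+\binom{n-1}{u-1}\max\{w_u,w_{n-u}\}.
\]
Also $w_0=f_n=0$, and $f_{n/2}\leq\binom{n-1}{n/2}$ for even $n$. Since $\spn{n-1}{k-1}=\sum_u\binom{n-1}{u}w_u$, summing gives the upper bound.

If $w_u\leq w_{n-u}$ for all $u<n/2$, the bound is attained by $\cK_0$. Otherwise let $u_0<n/2$ be largest with $w_{u_0}>w_{n-u_0}$. The intersecting family
\[
\{S:|S|\geq n-u_0\}\cup\{S:1\in S,\ |S|>u_0\}
\]
attains the bound, provided that $w_u\geq w_{n-u}$ for all $u<u_0$.

To check this, let $u<u_0$ and $w_{n-u}>0$. Then $d<u_0$ and $n-u\leq2d$. For $j$ and $n-1-j$ in $[d,2d]$, the inequality
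\begin{equation}\label{eqpair}
w_jw_{n-1-j}>w_{j+1}w_{n-j}
\end{equation}
is equivalent to $p(j,0)+p(n-1-j,0)>1$. Since $w_{u_0}>w_{n-u_0}$, it holds for some $j$ with $u_0\leq j\leq(n-1)/2$. By the convexity in Lemma \ref{lemZ} (i), it holds whenever $\max\{u,d\}\leq j<u_0$. It fails for $j=d$, so $u>d$. Multiplying \eqref{eqpair} over $u\leq j<u_0$ gives $w_u/w_{n-u}>w_{u_0}/w_{n-u_0}>1$.\hfill$\square$

\begin{remark}
The families $\cA_r$ can fail to be extremal as soon as $2n=3k-t-1$. For $(n,k,t)=(11,8,1)$, Theorem \ref{thm3} gives the maximum $6000$, whereas $\max_r|\cA_r|=|\cA_0|=5880$. For $t\geq2$ we have not determined the maximum when $2n<3k-t$. Nor do we know whether the bound in Theorem \ref{thm2} holds without the hypothesis $2^{n-k}\geq8n(n-k)$. By Proposition \ref{propAK}, it does hold for families in which any two members share $t$ singletons.
\end{remark}

\section{Some inequalities}\label{sec4}

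This section proves the estimates used above. Recall that $\alpha_h(y)$ and $Z(j,c)$ are defined in \eqref{eqalpha} and \eqref{eqZ}.

\begin{lemma}\label{lemalpha}
Let $1\leq h\leq d-1$. For every integer $y$ the following hold.
\begin{itemize}
\item[\rm(i)] $\alpha_h(y)\geq y^hT_{d-h}(y)$, strictly if $y=2$ and $h\leq d-2$.
\item[\rm(ii)] $\alpha_h(y)+\alpha_h(y-1)\leq\alpha_{h-1}(y)$.
\item[\rm(iii)] $\sum_i\binom hi\alpha_h(y-i)\leq T_d(y)$, strictly if $3\leq y\leq d$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from $T_{j+1}(2)=2T_j(2)+j+2$. Part (ii) is immediate for $y\leq2$. Put $e=d-h$. For $y\geq3$, by \eqref{eqrec}, part (ii) reads
\[
\alpha_h(y-1)\leq y^{h-1}(e+y)T_e(y-1).
\]
Both sides vanish if $y>e+1$. If $4\leq y\leq e+1$, the inequality is clearly strict. If $y=3\leq e+1$, it is strict because $T_d(2)\leq3^{h-1}T_{e+1}(2)$ and $T_{e+1}(2)<(e+3)T_e(2)$. Iterating (ii) bounds the sum in (iii) by $\alpha_1(y)+\alpha_1(y-1)$, and (iii) follows.
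\end{proof}

For $y,g\geq1$, put $\kappa(y,g):=T_{y+g+1}(y+1)/T_{y+g}(y)$.

\begin{lemma}\label{lemkappa}
Let $y,g\geq1$ and $\kappa=\kappa(y,g)$. The following hold.
\begin{itemize}
\item[\rm(i)] $\kappa\geq3(y+1)(1+1/y)^g-y+g-2\geq2y+4g+1+3g/y$.
\item[\rm(ii)] $\binom{h+y+\lfloor g/2\rfloor}{h}\leq\frac14\left(\frac23\right)^{h-2}(y+1)^{h-1}\kappa$ for $h\geq2$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $e=y+g$. In a partition counted by $T_e(y+1)$, delete the last element and merge the rest of its block with one of the other $y$ blocks. Double counting gives
\[
yT_e(y+1)=\sum_P\sum_{B\in P}\big(2^{|B|}-|B|-2\big)\geq3\sum_P\sum_{B\in P}\big(2^{|B|-2}-1\big),
\]
where $P$ runs over the partitions counted by $T_e(y)$. Choose $P$ and an ordering of its blocks uniformly at random, and let the block sizes be $X_1+2,\ldots,X_y+2$. The probability of $(x_1,\ldots,x_y)$, where $\sum x_i=g$, is proportional to
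\[
\prod_i\frac1{(x_i+2)!}=\prod_i\frac1{x_i!}\int_0^1(1-s_i)s_i^{x_i}\,ds_i.
\]
So this distribution is a symmetric mixture of multinomial distributions. Thus $X_1$ is binomial with $g$ trials and a random success probability $\Theta$ of mean $1/y$. Jensen's inequality gives $\mathbb E\,2^{X_1}=\mathbb E(1+\Theta)^g\geq(1+1/y)^g$. Hence
\begin{equation}\label{eqratio}
\frac{T_e(y+1)}{T_e(y)}\geq3\big((1+1/y)^g-1\big)\geq\frac{3g}{y}.
\end{equation}
By \eqref{eqrec}, $\kappa=(y+1)T_e(y+1)/T_e(y)+2y+g+1$, and (i) follows.

(ii) Put $\theta=2(y+1)/3$ and $\eta=(1+1/y)^2$. We claim that
\[
\binom{h+y+j}{h}\leq\binom{y+2}{2}\theta^{h-2}\eta^j\qquad(h\geq2,\ j\geq0).
\]
For $j=0$ this follows from $\frac{h+y+1}{h+1}\leq\theta$, and for $h=2$ from $\frac{y+j+3}{y+j+1}\leq\eta$. The other cases follow by induction from Pascal's rule, since $1/\theta+1/\eta\leq1$.

It remains to show $\kappa\geq(2y+4)\eta^{\lfloor g/2\rfloor}$. For $g=1$ this follows from (i), and $\kappa(1,2)=25\geq24$. In all other cases, (i) and Bernoulli's inequality give
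\[
\kappa-(2y+4)(1+1/y)^g\geq(y-1)(1+g/y)-y+g-2=2g-g/y-3\geq0.\qedhere
\]
\end{proof}

Put $\Lambda(m,d):=m\spn{m+d-1}{m}\big/\big((m-1)\spn{m+d-2}{m-1}\big)$, so that \eqref{eqmain} reads $t+1\leq\Lambda(m,d)$.

\begin{lemma}\label{lemLambda}
The function $\Lambda(m,d)$ is increasing in $d$, and
\[
\Big(\frac m{m-1}\Big)^d\leq\Lambda(m,d)\leq\Big(\frac m{m-1}\Big)^{m+d-1}.
\]
\end{lemma}

\begin{proof}
Recall that $\spn{m+j}{m}$ is the complete homogeneous symmetric polynomial of degree $j$ evaluated at $1,\ldots,m$. The sequence $c_j=\spn{m-1+j}{m-1}$ is log-concave, being a convolution of geometric sequences. Hence $\spn{m+j}{m}/c_j=\sum_{i=0}^jm^ic_{j-i}/c_j$ increases with $j$. For the lower bound, drop the argument $1$ and use $i+1\geq\frac m{m-1}\,i$ for $i\leq m-1$.

Let $s(u,v)$ be the probability that a random map $[u]\to[v]$ is onto. Then
\[
\Lambda(m,d)=\Big(\frac m{m-1}\Big)^{N-1}\frac{s(N-1,m)}{s(N-2,m-1)}.
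\]
Conditioning on the preimage of $m$ shows that the last fraction is at most $1$.
\end{proof}

\begin{lemma}\label{lemq}
Suppose that Assumption \ref{ass} holds. Put $H=\min\{t,d-1\}$, $\chi=t+\frac{d+1}{m-1}$ and $D=2^{d+1}-2d-1$. There are numbers $1=q_1>\cdots>q_{H+1}>0$ such that, with $\delta_h=q_h-q_{h+1}$, the following hold.
\begin{itemize}
\item[\rm(i)] $q_h\geq(h+1)2^{-h}$ for $h\leq\min\{H+1,d-1\}$.
\item[\rm(ii)] Let $1\leq h\leq H$, $1\leq y\leq m-1$ and $g=d-h-y\geq1$. Put $\kappa=\kappa(y,g)$ and $v=\min\{m-1,y+\lfloor g/2\rfloor\}$. If $h=1$, then $v+1-y\leq\delta_1(\kappa-y)$. If $h\geq2$, then
\[
\binom{h+v}{h}\leq\delta_h(y+1)^{h-1}\kappa+q_{h+1}y^h.
\]
\item[\rm(iii)] $\chi(1-q_{h+1})\leq\delta_hD$ for $2\leq h\leq H$.
\end{itemize}
\end{lemma}

\begin{proof}
By Lemma \ref{lemkappa} (i), $\kappa-y\geq4g+4\geq6(1+\lfloor g/2\rfloor)$. So (ii) holds for $h=1$ when $q_2=5/6$. This settles the case $H=1$. Let $H\geq2$, so that $t\geq2$ and $d\geq3$. We construct $q_1,\ldots,q_d$ satisfying all conditions with $d-1$ in place of $H$.

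\smallskip
\noindent{\bf Case 1.} Either $2^d\geq8nd$, or $m\geq4$ and \eqref{eqmain} holds.

Put
\[
q_h=\frac34\Big(\frac23\Big)^{h-2}+\frac{d-h}{12(d-2)}\quad(2\leq h\leq d-1),\qquad q_d=\frac14\Big(\frac23\Big)^{d-4}.
\]
Then $q_2=5/6$ and (i) holds. For $2\leq h\leq d-2$ we have $\delta_h\geq\frac14(\frac23)^{h-2}$, so (ii) follows from Lemma \ref{lemkappa} (ii). For all $h\geq2$ we have $\delta_h\geq\Delta:=q_d+\frac1{12(d-2)}$. So for (iii) it suffices to prove $\chi(1-q_d)\leq\Delta D$.

If $2^d\geq8nd$, then $d\geq5$ and $D\geq\frac32\cdot2^d$. Thus $\Delta D\geq2^d/(8d)\geq n\geq\chi$.

Otherwise Lemma \ref{lemLambda} gives $t+1\leq(4/3)^{d+3}$, since $(1+1/x)^{x+d}$ decreases in $x$. Also $\chi\leq t+(d+1)/3$. For $d\leq6$ the required inequality can be read from the following table.
\[
\begin{array}{c|cccc}
d&3&4&5&6\\ \hline
\text{upper bound on }\chi&16/3&23/3&10&43/3\\
1-q_d&5/8&3/4&5/6&8/9\\
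\Delta D&33/8&161/24&371/36&2185/144
\end{array}
\]
For $d\geq7$ we have $2^{d+1}q_d\geq(4/3)^{d+3}$, $(2d+1)q_d\leq10/9$ and $\frac D{12(d-2)}\geq\frac d2$. Hence
\[
\Delta D\geq(4/3)^{d+3}+\frac d2-\frac{10}9\geq(4/3)^{d+3}+\frac{d-2}3\geq\chi.
\]

\noindent{\bf Case 2.} $m=3$ and \eqref{eqmain} holds.

Put $q_h=\frac{d+2-h}{d+1}$ for $h\leq d-1$, and let $q_d>0$ be sufficiently small. Then $q_h\geq\frac3{h+2}\geq(h+1)2^{-h}$ for $h\leq d-1$, which is (i). For $h=1$, Lemma \ref{lemkappa} (i) gives $\kappa-y\geq7g+2\geq2(d+1)$ if $y=1$, and $\kappa-y\geq d+1$ if $y=2$. As $v\leq2$, this proves (ii) for $h=1$.

For $h\geq2$, put $s=y+g+1$. Then (ii) reads
\[
(1+h/s)\binom{h+v}{h}\leq(y+1)^{h-1}\kappa/s+y^h.
\]
If $y=g=1$, then $v=1$, $s=3$ and $\kappa=10$, and the left side is at most $3\cdot2^{h-1}$. Otherwise $s\geq4$, and the left side is at most $(1+h/4)\binom{h+2}{2}\leq5\cdot2^{h-1}$. Here Lemma \ref{lemkappa} (i) gives $\kappa/s\geq5$ if $y=1$, and $\kappa/s\geq5/2$ if $y=2$. In both cases the right side is at least $5\cdot2^{h-1}$.

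For (iii) it suffices to show
\[
\max\{d-2,\ (d+1)/3\}\cdot\chi<D.
\]
For $d=3,4,5$ we have $\Lambda(3,d)=75/14,\ 9,\ 903/62$, so $\chi\leq6,\ 21/2,\ 16$, while $D=9,\ 23,\ 53$. For $d\geq6$, Lemma \ref{lemLambda} bounds the left side by $(d-2)\big((3/2)^{d+2}+(d-1)/2\big)$. At $d=6$ this is less than $113$, and $D=115$. When $d$ increases by one, this bound grows by a factor of at most $15/8$, whereas $D$ more than doubles.
\end{proof}

\begin{lemma}\label{lemZ}
Let $d\geq2$ and $c\geq0$, and write $z_j=Z(j,c)$. The following hold.
\begin{itemize}
\item[\rm(i)] The sequence $p(j,c)$, $d-c\leq j\leq2d$, is non-decreasing and convex.
\item[\rm(ii)] If $m\leq2d$, $j+j'+c=N$ and $z_jz_{j'}>0$, then $z_{j+1}z_{j'+1}>z_jz_{j'}$. In particular, $\pi_r<1/2$ when $m\leq2d$.
\item[\rm(iii)] If $m\leq2d$, $c=N-2r$ and $j+j'=2r$, then
\[
z_j+z_{j'}\geq\pi_r(z_j+z_{j+1}+z_{j'}+z_{j'+1}).
\]
Moreover, $\pi_{r-1}\geq\pi_r$ if $r\geq1$.
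\end{itemize}
\end{lemma}

\begin{proof}
(i) Put $\Phi_e(x)=\sum_yT_e(y)x^y$. Then $\Phi_1=x$, and \eqref{eqrec} gives
\[
\Phi_{e+1}=x(1+x)^{-e}\big((1+x)^{e+1}\Phi_e\big)'.
\]
By induction and Rolle's theorem, $\Phi_d/x$ has $d-1$ simple roots in $(-1,0)$. Let $f=(1+x)^c\Phi_d/x=\sum_if_ix^i$. It has degree $M=c+d-1$, and $f_i=z_{i+d+1-c}$. Put $F=(1+x)f=\sum_iF_ix^i$. Up to a translation of the index, our sequence is $p_i=f_{i-1}/F_i$ for $0\leq i\leq M+1$. As $f$ has only real roots, its coefficients are log-concave, and so $p_i$ is non-decreasing.

Suppose $2p_{i}>p_{i-1}+p_{i+1}$ for some $i$. Then there are $\mu>0$ and $\nu\neq0$ such that $p_l-\mu l-\nu$ has signs $-,+,-$ at $l=i-1,i,i+1$. Consider
\[
G=xf-\mu xF'-\nu F=\sum_{l=0}^{M+1}F_l\,(p_l-\mu l-\nu)\,x^l.
\]
It is divisible by $(1+x)^c$. On $(-1,0)$ we have
\[
G=-\mu x(1+x)(\psi f)'/\psi,\qquad\text{where }\psi=(-x)^{\nu/\mu}(1+x)^{1-1/\mu}.
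\]
By Rolle's theorem, $G$ has at least $c+d-2=M-1$ negative roots, counted with multiplicity. If $\nu>0$, then $\psi f$ tends to $0$ at $0$, so $G$ has at least $M$ negative roots, and its coefficients change sign at least twice. If $\nu<0$, then $G(0)>0$, so its coefficients change sign at least three times. By Descartes' rule, the number of sign changes plus the number of negative roots is at most $\deg G\leq M+1$. Both cases are therefore impossible.

(ii) Write $w_u=T_d(u-d)$. By \eqref{eqratio}, $(u-d)w_{u+1}\geq(2d-u)w_u$ for all integers $u$, strictly when $d<u<2d$. Put $u=j+i$, multiply by $\binom ci$ and sum over $i$. Since $\sum_i\binom ci(c-i)w_{j+i+1}=\sum_i\binom ci\,i\,w_{j+i}$, we obtain
\[
(j+c-d)z_{j+1}\geq(2d-j)z_j.
\]
From $z_jz_{j'}>0$ we get $j+c>d$ and $j\leq m-1<2d$. So $[j,j+c]$ meets $[d+1,2d-1]$, and the last inequality is strict. As $0<j+c-d=m-j'\leq2d-j'$, we have $z_{j+1}/z_j>(2d-j)/(2d-j')$. Multiplying this by the same inequality with $j$ and $j'$ exchanged proves the first assertion. The case $j=j'=r$ gives $\pi_r<1/2$.

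(iii) We first show $z_j\leq z_{2r+1-j}$ for $j\leq r$, by downward induction on $j$. The case $j=r$ is in (ii). Let $j<r$, $z_j>0$ and $j'=2r-j$. Then $z_{j'}\geq z_{j+1}>0$, and (ii) gives $z_{j'+1}>z_j$.

Now let $j\leq r\leq j'$ with $j+j'=2r$. We have just shown that $z_j+z_{j+1}\leq z_{j'}+z_{j'+1}$. If the left side is zero, the assertion follows from the monotonicity in (i). Otherwise (i) gives $p(j',c)-\pi_r\geq\pi_r-p(j,c)\geq0$, and so
\[
(p(j',c)-\pi_r)(z_{j'}+z_{j'+1})\geq(\pi_r-p(j,c))(z_j+z_{j+1}).
\]
This is the required inequality. Adding the cases $(j,j')=(r-1,r+1)$ and $(r,r)$ gives $Z(r-1,c+2)\geq\pi_rZ(r-1,c+3)$, that is, $\pi_{r-1}\geq\pi_r$.
\end{proof}

\end{document}
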